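\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\ts}{\tilde\sigma}
\newcommand{\ep}{\varepsilon}
\newcommand{\hs}{\hat\nabla^2}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\fm}{\mathfrak m}
\newcommand{\ba}{\mathbf a}
\newcommand{\ch}{\hat\chi}
\newcommand{\cb}{\underline{\hat\chi}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title[Conserved quantities along convex foliations]{Conserved quantities at null infinity along arbitrary convex foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

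\begin{abstract}
We study the limits of the Chen--Wang--Yau angular momentum and center of mass on asymptotically hyperbolic initial data sets and on Bondi--Sachs null hypersurfaces. These limits were known for asymptotically round spheres with vanishing linear momentum. We remove both restrictions. For timelike energy-momentum and any convex limiting shape, we solve the optimal embedding equation, show that the limits are finite when the reference surface is placed near a light cone, and evaluate them. The result is not Lorentz covariant. Moreover, on every asymptotically hyperbolic vacuum data set with timelike energy-momentum, and also in the Schwarzschild spacetime, the limiting angular momentum depends on the foliation.
\end{abstract}
\maketitle

\section{Introduction}
The energy-momentum of an isolated system at null infinity has been understood since the work of Bondi, van der Burg and Metzner \cite{BVM}. Angular momentum is harder to define, because the asymptotic symmetry group has no preferred Lorentz subgroup. One approach is to start from a quasi-local definition and let the surface tend to infinity. Chen, Wang and Yau \cite{CWY3} attached an angular momentum and a center of mass to a spacelike 2-sphere, using the optimal isometric embedding of Wang and Yau \cite{WY}. They evaluated the limits on asymptotically hyperbolic initial data sets in \cite[Theorem D]{CWY4}. Keller, Wang and Yau \cite{KWY} did the same on a Bondi--Sachs null hypersurface, where shear is present. Their formula led to the supertranslation invariant angular momentum of \cite{CWWY}.

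Both \cite{CWY4} and \cite{KWY} assume that the spheres become round and that their linear momentum vanishes. Removing the second assumption is listed as a goal in \cite[Section 4]{Wang}, with the expectation of a stronger equivariance property. We are not aware of a paper that carries this out. In this article we remove both assumptions, and then show that the natural equivariance statement is false.

Let $\ts$ be the round metric on $S^2\subset\R^3$, with area form $dS$, and let $n=(1,x)\in\R^{3,1}$ for $x\in S^2$. Operators and contractions refer to $\ts$ unless another metric is indicated, and $\hs$ is the traceless Hessian. We use the asymptotics of \cite{CWY4}.

\begin{definition}\label{def_ah}
An end of an initial data set $(M,g,k)$ is asymptotically hyperbolic if it has coordinates $(r,x)\in(r_0,\infty)\times S^2$ in which $g$ and $p=k-g$ satisfy
\begin{align*}
g_{rr}&=r^{-2}-r^{-4}+r^{-5}g_{rr}^{(-5)}+O(r^{-6}),& p_{rr}&=r^{-4}p_{rr}^{(-4)}+O(r^{-5}),\\
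g_{ra}&=r^{-3}g_{ra}^{(-3)}+O(r^{-4}),& p_{ra}&=r^{-3}p_{ra}^{(-3)}+O(r^{-4}),\\
g_{ab}&=r^2\ts_{ab}+g^{(0)}_{ab}+r^{-1}g^{(-1)}_{ab}+O(r^{-2}),& p_{ab}&=p^{(0)}_{ab}+r^{-1}p^{(-1)}_{ab}+O(r^{-2}),
\end{align*}
with $g^{(0)}$ and $p^{(0)}$ traceless. The mass aspect and the energy-momentum are
\[ m=\tfrac32\tr g^{(-1)}+\tr p^{(-1)}+g_{rr}^{(-5)},\qquad (E,P)=\frac1{8\pi}\int_{S^2}m\,n\,dS.\]
\end{definition}

All asymptotic expansions of metrics and second fundamental forms are assumed to persist under differentiation by $r\partial_r$ and along $S^2$. For a smooth function $y>0$ on $S^2$ we consider the foliation
\[ \Sigma_R=\{r=R/y(x)\},\qquad R\gg1,\]
either in an asymptotically hyperbolic end or in a null hypersurface $\{u=u_0\}$ of a vacuum Bondi--Sachs spacetime. Its asymptotic data are $m$, a traceless tensor $S$ (the shear) and a one-form $N$ (the angular momentum aspect). They are computed in Section 3. In the asymptotically hyperbolic case $S=0$, and in vacuum one may take $N_a=p_{ra}^{(-3)}$.

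We assume that $(E,P)$ is future timelike. We pass to the \emph{rest frame}, in which $(E,P)=(\fm,0)$ with $\fm>0$. This changes the round metric used to describe the surfaces, but not the surfaces themselves (Lemma \ref{lem_frame}). After rescaling, $\Sigma_R$ is modeled on the section $X_\infty=n/y$ of the light cone in $\R^{3,1}$.

\begin{definition}
The foliation is convex if, in the rest frame,
\[ \cK_\infty:=y^2+y\Delta y-|\nabla y|^2>0\quad\text{and}\quad\nabla^2y+y\ts>0.\]
\end{definition}

The first condition says that $X_\infty$ has spacelike mean curvature vector. The second says that its projection to $\R^3$ is strictly convex. These are the two conditions under which the Wang--Yau energy is defined, imposed on the limit. Round foliations correspond to $y=y_0(1+v\cdot x)$ with $|v|<1$, and they are all convex. Here $v$ is the ratio of linear momentum to energy measured by the foliation. The case treated in \cite{CWY4,KWY} is $y=1$.

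The first correction to $X_\infty$ is governed by a linear equation for a function $f$ on $S^2$:
\begin{equation}\label{eq_f}
(\Delta+2)\gamma=m+\dv\dv Z,\qquad\text{where}\quad Z=\hs f-S,\quad \gamma=\frac{Z\cdot\hs y+my}{\Delta y+2y}.
\end{equation}
In Section 4 we prove the following.

\vskip 10pt
\noindent{\bf Theorem A} (Theorem \ref{thm_exist})
{\it Along a convex foliation, $\Sigma_R$ has an optimal isometric embedding $(X_R,T_R)$ for large $R$. Near $(RX_\infty,\partial_t)$ it is unique up to Poincar\'e transformations, and its quasi-local energy tends to $\fm$. For a suitable origin, $-\la X_R,n\ra$ tends to the unique solution $f$ of \eqref{eq_f} orthogonal to $1,x^1,x^2,x^3$.}
\vskip 10pt

For round foliations the optimal embedding equation was solved in power series in \cite{CWY1}. Miao, Tam and Xie \cite{MTX} solved it near surfaces in $\R^3$ by the implicit function theorem. The kernel of its linearization at a surface in $\R^{3,1}$ with convex projection was identified in \cite{CWY2,CW}. Here we show that on the light cone the linearization factors into two explicit second order operators. By contrast with Theorem A, the limit of the Hawking energy along non-round foliations depends on $y$ \cite{MS}.

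A Lorentz Killing field $K(X)=\Omega X$ induces a conformal Killing field $Y$ on $S^2$ by $\Omega n=\lambda n+dn(Y)$, where $\lambda=-\frac12\dv Y$. We write $D_Yf=Yf+\lambda f$. Rotations have $\lambda=0$, and boosts have $\lambda=x^i$ and $Y=\nabla x^i$.

\vskip 10pt
\noindent{\bf Theorem B} (Theorem \ref{thm_limit})
{\it Along a convex foliation, and with the origin of Theorem A, the quasi-local conserved quantity of $K$ converges to
\[ \frac1{8\pi}\int_{S^2}\Big[N(Y)-S(\dv S,Y)-\frac\lambda2|S|^2-mD_Yf+\frac{D_Yy}{y}\Big(\frac{|Z|^2}2-\gamma^2\Big)\Big]dS.\]
In particular, the total angular momentum and center of mass are finite for every value of the linear momentum.}
\vskip 10pt

The first three terms form the Dray--Streubel charge \cite{DS}. For round foliations $f$ is given in closed form in Corollary \ref{cor_round}. The angular momentum does not depend on the origin, but the center of mass does. The divergence of the latter in \cite{CWY4,KWY} for nonzero linear momentum comes from centering the reference sphere at the origin, instead of placing it near the light cone of the origin (Remark \ref{rem_origin}). Light cone references for the energy were used by Lau \cite{Lau}.

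One would like the limit in Theorem B to be independent of the foliation, or at least to be the same for all round foliations. For the rest-frame angular momentum, the latter is the statement of Lorentz covariance. Section 6 disproves both.

\vskip 10pt
\noindent{\bf Theorem C} (Theorem \ref{thm_boost})
{\it There is an explicit complete asymptotically hyperbolic initial data set on $\R^3$, satisfying the dominant energy condition, whose total angular momentum vanishes for the round foliation at rest and has third component $v/630$ for the round foliation with velocity $(0,0,v)$.}

\vskip 10pt
\noindent{\bf Theorem D} (Theorem \ref{thm_nogo})
{\it Every asymptotically hyperbolic vacuum end with future timelike energy-momentum has convex foliations, with $y$ arbitrarily close to $1$, whose total angular momentum differs from that for $y=1$. In the Schwarzschild spacetime there are convex foliations of a standard null cone with nonzero total angular momentum.}
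\vskip 10pt

Covariance of supertranslation invariant charges is also discussed in \cite{JP}, where the issue lies in the shear potential. The defect found here is quadratic in the mass aspect and is present when the shear vanishes.

\section{A second order expansion of the quasi-local conserved quantities}
Let $\Sigma$ be a spacelike 2-sphere with metric $\sigma$, Gauss curvature $\cK$ and inward spacelike mean curvature vector $H$. Put $h=|H|$ and $e_3=-H/h$. Let $e_4$ be the future unit normal orthogonal to $e_3$, and let $\alpha_H=\la\nabla e_3,e_4\ra$. The null normals
\[ \ell=\frac2h(e_3+e_4),\qquad\underline\ell=\frac h2(e_4-e_3)\]
have second fundamental forms $\chi$ and $\underline\chi$, with traces $2$ and $-h^2/2$ and traceless parts $\ch$ and $\cb$. We replace $\alpha_H$ by
\[ \omega=\alpha_H+d\log h,\qquad\text{so that}\quad\nabla^\perp\ell=-\omega\,\ell,\]
and call $(\sigma,h,\omega)$ the data of $\Sigma$. In this section all operators refer to $\sigma$.

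Let $X$ be an isometric embedding of $\sigma$ into $\R^{3,1}$. The curvatures and connection forms of its image carry a subscript $0$. Whenever normals are paired with vectors of $\R^{3,1}$, they are those of the image. The Gauss and Codazzi equations read
\begin{equation}\label{eq_gc}
h_0^2=4\cK-2\ch_0\cdot\cb_0,\qquad\omega_0=\dv\ch_0+\ch_0\cdot\omega_0.
\end{equation}
Decompose a Killing field of $\R^{3,1}$ along $X$ as
\[ K=K^\top+K^3e_3+K^4e_4=K^\top+\xi\ell+\underline\xi\,\underline\ell,\qquad\underline\xi=-\tfrac12\la K,\ell\ra.\]
The Killing equation gives
\begin{equation}\label{eq_killing}
\operatorname{sym}\nabla K^\top=-\xi\chi_0-\underline\xi\,\underline\chi_0,\qquad\dv K^\top=-h_0K^3.
\end{equation}

Let $T$ be a constant future timelike unit vector. Put $\tau_T=-\la X,T\ra$ and $W=\sqrt{1+|\nabla\tau_T|^2}$, and define $\theta,\theta_0$ by $h\sinh\theta=h_0\sinh\theta_0=\Delta\tau_T/W$. The densities of \cite{WY,CWY3} are
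\[ \rho=\frac{h_0\cosh\theta_0-h\cosh\theta}{W},\qquad j=\rho\,d\tau_T-d(\theta-\theta_0)+\alpha_H-\alpha_{H_0}.\]
The pair $(X,T)$ is \emph{optimal} if $\dv j=0$. Whether or not it is optimal, we set
\[ Q(K)=-\frac1{8\pi}\int_\Sigma\big[\la K,T\ra\rho+j(K^\top)\big]d\sigma.\]
The quasi-local energy is $Q(T)$. For an optimal pair, the rotations fixing $T$ give the angular momentum and the boosts with respect to $T$ give the center of mass. For a constant vector $\ba$, integration by parts shows that
\begin{equation}\label{eq_Pi}
Q(\ba)=-\la\ba,\Pi\ra,\qquad 8\pi\Pi=\Big(\int_\Sigma\rho\,d\sigma\Big)T-\int_\Sigma X\dv j\,d\sigma.
\end{equation}

\begin{lemma}\label{lem_Q}
Let $s=\log(h_0/h)$ and $b=T^3/T^4$. Then
\[ 8\pi Q(K)=-\int_\Sigma\Big[\frac{h_0^2}2\la K,\ell\ra s+\frac{h_0s^2}2\big((1+b^2)K^4-2bK^3\big)+(\omega-\omega_0)(K^\top)+O(s^3)\Big]d\sigma.\]
\end{lemma}
\begin{proof}
Since $\Delta\tau_T=h_0T^3$, we have $T^3=W\sinh\theta_0$ and $T^4=W\cosh\theta_0$. Regard $\theta$ and $\rho$ as functions of $s$. From $\sinh\theta=e^s\sinh\theta_0$ we get $\partial_s\theta=\tanh\theta$ and $\partial_s\rho=h/(W\cosh\theta)$. Hence
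\begin{equation}\label{eq_taylor}
\theta-\theta_0=bs+\tfrac12b(1-b^2)s^2+O(s^3),\qquad T^4\rho=h_0\big(s-\tfrac12(1+b^2)s^2\big)+O(s^3).
\end{equation}
Also
\begin{equation}\label{eq_j}
j=\rho\,d\tau_T+d(s-\theta+\theta_0)+\omega-\omega_0,
\end{equation}
and $\la K,T\ra+d\tau_T(K^\top)=K^3T^3-K^4T^4$. Integrating the exact term by parts with \eqref{eq_killing} gives
\[ 8\pi Q(K)=\int_\Sigma\big[T^4\rho\,(K^4-bK^3)-h_0K^3(s-\theta+\theta_0)-(\omega-\omega_0)(K^\top)\big]d\sigma.\]
Insert \eqref{eq_taylor} and use $K^4-K^3=-\frac12h_0\la K,\ell\ra$.
\end{proof}

\section{The data of large surfaces}
Put $\ep=1/R$ and $\tau=1/y$. The rescaled data of $\Sigma_R$ are $d_\ep=(\sigma_\ep,h_\ep,\omega_\ep)=(R^{-2}\sigma,Rh,\omega)$. Rescaling divides $Q$ by $R$ for translations and by $R^2$ for Lorentz Killing fields. The Gauss curvature of $\sigma_\infty=\tau^2\ts$ is $\cK_\infty$, which we assume positive from now on. The rest of the paper uses only the following properties, which are modeled on \eqref{eq_gc}.

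\begin{definition}\label{def_family}
A family $\Sigma_R$ has asymptotic data $(y,m,S,N)$ if there are $\sigma_\ep$-traceless symmetric tensors $\ch=\ep\tau S+O(\ep^2)$ such that, in every $C^k$ norm,
\begin{align}
\sigma_\ep&=\tau^2\ts+O(\ep),\label{eq_a}\\
h_\ep^2&=4\cK_{\sigma_\ep}+4\ep y^2(S\cdot\hs y-my)+O(\ep^2),\label{eq_b}\\
\omega_\ep&=\dv_{\sigma_\ep}\ch+\ch\cdot_{\sigma_\ep}\omega_\ep-\ep^2y^2N+O(\ep^3).\label{eq_c}
\end{align}
Its energy-momentum is $\frac1{8\pi}\int m\,n\,dS$.
\end{definition}

\begin{lemma}\label{lem_frame}
Let $e$ be a future timelike unit vector and $w=-\la n,e\ra$. Definition \ref{def_family}, the energy-momentum vector and the integrals $\int N(Y)dS$ are unchanged by the substitution
\[ (\ts,n,y,m,S,N)\mapsto(w^{-2}\ts,\ w^{-1}n,\ w^{-1}y,\ w^3m,\ w^{-1}S,\ w^2N).\]
\end{lemma}
\begin{proof}
Since $\hs w=0$, the traceless Hessian of $y/w$ in the metric $w^{-2}\ts$ is $w^{-1}\hs y$. The claim follows by counting powers of $w$.
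\end{proof}

The new metric is round. Taking $e$ parallel to the energy-momentum, and choosing Lorentz coordinates with $e=\partial_t$, gives the rest frame.

\begin{lemma}\label{lem_ah}
In an asymptotically hyperbolic end, $\Sigma_R$ has asymptotic data $(y,m,0,N)$ with
\[ N_a=p_{ra}^{(-3)}-p_{rr}^{(-4)}\nabla_a\log y+p^{(0)}_{ab}\nabla^b\log y-\tfrac14\tau^2\nabla_a\cK_\infty.\]
If $\mathfrak J=\dv_gk-d\tr_gk$ satisfies $|\mathfrak J|=o(r^{-3})$, then $\int N(Y)dS=\int p_{ra}^{(-3)}Y^adS$ for every $y$ and every conformal Killing field $Y$.
\end{lemma}
\begin{proof}
Equation \eqref{eq_a} is immediate. Measure tensors with the hyperbolic metric $g_0$. Then $g-g_0$, $p$ and $\mathcal G=\mathrm{Ric}-\frac12\mathrm{Scal}\,g-g$ are $O(r^{-2})$. A direct computation gives $\mathrm{Hess}_{g_0}(ry)=ry\,g_0+O(r^{-1})$. So the second fundamental form $A$ and the unit normal $\nu$ of $\Sigma_R$ in $M$ satisfy
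\[ A=\sigma+O(R^{-2}),\qquad\nu=r\partial_r+r^{-2}\nabla\log y+O(R^{-2}).\]
The Gauss equation in $M$ is $\cK=-1-\mathcal G(\nu,\nu)+\frac14(\tr_\sigma A)^2+O(R^{-4})$. Since $h^2=(\tr_\sigma A)^2-(2+\tr_\sigma p)^2$, we get
\begin{equation}\label{eq_gauss3}
h^2-4\cK=4(\mathcal G+p)(\nu,\nu)-4\tr_gp+O(R^{-4}).
\end{equation}

Let $\nu_0$ be the normal of the coordinate sphere through the same point. It makes an angle $O(R^{-1})$ with $\nu$. On unit vectors tangent to that sphere, $p(\nu_0,\cdot)=O(r^{-3})$ by Definition \ref{def_ah}, and $\mathcal G(\nu_0,\cdot)=O(r^{-3})$ by the Codazzi equation. Hence replacing $\nu$ by $\nu_0$ changes \eqref{eq_gauss3} by $O(R^{-4})$. On coordinate spheres $\cK=r^{-2}+O(r^{-4})$, and $h=2r^{-1}-mr^{-2}+O(r^{-3})$ by \cite[Lemma 3.1]{CWY4}. Thus $h^2-4\cK=-4mr^{-3}+O(R^{-4})$ on $\Sigma_R$, which is \eqref{eq_b}.

It follows that the outgoing expansion is $\Theta=\tr_\sigma A+\tr_\sigma k=4+\cK+O(R^{-3})$. Therefore
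\[ \omega=-k(\nu,\cdot)+d\log\Theta=-p(\nu,\cdot)+\tfrac14R^{-2}d\cK_\infty+O(R^{-3}).\]
Evaluating this on the tangent vectors $\partial_a-r(\partial_a\log y)\partial_r$ gives \eqref{eq_c} with $\ch=0$.

The last term of $N$ does not contribute to $\int N(Y)dS$, by the Kazdan--Warner identity $\int Y(\cK_\infty)d\sigma_\infty=0$ \cite{KW}. Finally, $\mathfrak J=\dv_gp-d\tr_gp$ has components
\[ \mathfrak J(r\partial_r)=2r^{-2}p_{rr}^{(-4)}+O(r^{-3}),\qquad\mathfrak J(\partial_a)=r^{-2}\big(\nabla^bp^{(0)}_{ab}-\nabla_ap_{rr}^{(-4)}\big)+O(r^{-3}).\]
If $|\mathfrak J|=o(r^{-3})$, then $p_{rr}^{(-4)}=0$ and $\dv p^{(0)}=0$. Since $S^2$ has no nonzero transverse traceless tensors, $p^{(0)}=0$.
\end{proof}

Next consider a null hypersurface $\{u=u_0\}$ in a vacuum Bondi--Sachs spacetime. Let $m_B$, $C$ and $N$ be its mass aspect, shear and angular momentum aspect in the conventions of \cite{KWY}. Put $m=2m_B$ and $S=-C/2$. The generator $\ell=r\partial_r$ has expansion $2$. Write $\nabla_\ell\ell=\kappa\ell$. In our notation, the expansions of \cite[Sections 2 and 3]{KWY} on the coordinate spheres are
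\begin{equation}\label{eq_bondi}
\begin{split}
\sigma&=r^2\ts-2rS+|S|^2\ts+O(r^{-1}),\qquad\kappa=1+\tfrac12r^{-2}|S|^2+O(r^{-3}),\\
h^2&=4r^{-2}-4r^{-3}(m+\dv\dv S)+O(r^{-4}),\\
\omega&=r^{-1}\dv S+r^{-2}\big(S\cdot\dv S+\tfrac12d|S|^2-N\big)+O(r^{-3}).
\end{split}
\end{equation}

\begin{lemma}\label{lem_bondi}
In such a null hypersurface, $\Sigma_R$ has asymptotic data $(y,m,S,N)$.
\end{lemma}
\begin{proof}
Let $r=r(x)=R/y(x)$ and $\phi=\log r(x)$, and denote the quantities of $\Sigma_R$ by primes. Its tangent vectors are $\partial_a+\phi_a\ell$, and its conjugate null normal is $\underline\ell+2\nabla_\sigma\phi+|\nabla\phi|_\sigma^2\ell$. The components of $\sigma$ and $\chi$ at a point do not depend on the section through it. Differentiating this frame gives the standard formulas
\begin{align*}
\omega'&=\omega+\ch(\nabla_\sigma\phi,\cdot)-(\kappa-1)d\phi,\\
h'^2&=h^2-4\Delta_{\sigma'}\phi+8\omega(\nabla_\sigma\phi)-4(\kappa-1)|\nabla\phi|^2_\sigma.
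\end{align*}
Since $\sigma'=r^2(\ts-2S/r+O(R^{-2}))$, we have \eqref{eq_a} and
\[ \cK'=r^{-2}\big(1-\dv\dv(S/r)\big)-\Delta_{\sigma'}\phi+O(R^{-4}).\]
Together with \eqref{eq_bondi}, this gives $h'^2-4\cK'=4r^{-2}S\cdot\hs(1/r)-4mr^{-3}+O(R^{-4})$, which is \eqref{eq_b}.

As an endomorphism, $\ch=S/r+O(r^{-3})$. Using $S\cdot S=\frac12|S|^2\ts$ for the matrix product, we find, up to $O(R^{-3})$,
\begin{align*}
\omega'&=\omega+r^{-2}S\cdot\nabla r-\tfrac12r^{-3}|S|^2dr,\\
\dv_{\sigma'}\ch&=r^{-1}\dv S+r^{-2}\big(S\cdot\nabla r+\tfrac12d|S|^2\big)-r^{-3}|S|^2dr,\\
\ch\cdot_{\sigma'}\omega'&=r^{-2}S\cdot\dv S+\tfrac12r^{-3}|S|^2dr.
\end{align*}
Subtracting the last two lines from the first leaves $-r^{-2}N$. This is \eqref{eq_c}.
\end{proof}

\section{Optimal embeddings near the light cone}
We work with the rescaled data, in the rest frame. For any section of the light cone, $\ell$ is the position vector and $\ch_0=0$. By \eqref{eq_gc}, $X_\infty=\tau n$ has data $d_\infty=(\sigma_\infty,2\sqrt{\cK_\infty},0)$. Definition \ref{def_family} gives $d_\ep=d_\infty+O(\ep)$. Put
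\[ \Lambda=\Delta y+2y,\qquad B=(\Delta y+y)\ts-\nabla^2y.\]
The tensor $B$ is divergence free and is the cofactor of $\nabla^2y+y\ts$. Thus $B$ and $\Lambda=\tr B$ are positive for a convex foliation. We will often use the identity $\dv\hs f=\frac12d(\Delta+2)f$.

\begin{lemma}\label{lem_first}
Let $X$ be an isometric embedding of $\sigma_\ep$ with $X=X_\infty+O(\ep)$ in $C^{4,1/2}$. Put $f=-\ep^{-1}\la X,n\ra$, and define $Z$ and $\gamma$ as in \eqref{eq_f}.
\begin{enumerate}
\item We have $\ch_0=\ep\tau\hs f+O(\ep^2)$, $\ \cb_0=-2\tau\hs y+O(\ep)$ and $\frac12h_0^2s=\ep y^2\Lambda\gamma+O(\ep^2)$.
\item For a Lorentz Killing field $K$, we have $K^\top=Y+O(\ep)$, $\ \xi=D_Yy/y+O(\ep)$ and $\la K,\ell\ra=\ep\tau D_Yf+O(\ep^2)$.
\item Uniformly for $T$ in compact sets, $\Pi=\ep\,\fm\,\partial_t+O(\ep^2)$.
\item If $T=\partial_t+O(\ep)$, then $(1-b)s=\ep y\gamma+O(\ep^2)$ and, in $C^{0,1/2}$,
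\[ \dv_{\sigma_\ep}j\,d\sigma_\ep=\ep y\big[(\Delta+2)\gamma-\dv\dv Z-m\big]dS+O(\ep^2).\]
\end{enumerate}
\end{lemma}
\begin{proof}
On $X_\infty$ we have $K=\tau\Omega n=dX_\infty(Y)+(\lambda-Y\tau/\tau)X_\infty$. This gives $K^\top$ and $\xi$ in (2). The vector $\partial_t$ has tangential part $-\nabla_{\sigma_\infty}\tau$ and $\underline\xi=\tau/2$. So \eqref{eq_killing} gives $\cb_0=2y\hs_{\sigma_\infty}\tau=-2\tau\hs y$ on $X_\infty$.

Both $\ch_0$ and $\la K,\ell\ra$ vanish on all sections of the cone, and $X-X_\infty-\ep f\partial_t$ is tangent to the cone. To find their first order terms we may therefore take $X=\tau n+\ep f\partial_t$. All equalities in the next three lines hold modulo $O(\ep^2)$. The vector $n'=n+\ep y\,dn(\nabla f)$ is a null normal, and
\[ \la\partial_an',\partial_bX\ra=y\la\partial_aX,\partial_bX\ra+\ep\nabla_a\nabla_bf,\qquad\la\Omega X,n'\ra=\ep(Yf+\lambda f).\]
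Since $\ell=\tau(1+O(\ep))n'$, we obtain the formulas for $\ch_0$ and $\la K,\ell\ra$. By \eqref{eq_gc} and \eqref{eq_b},
\[ h_0^2-h_\ep^2=4\ep y^2(Z\cdot\hs y+my)+O(\ep^2)=4\ep y^2\Lambda\gamma+O(\ep^2).\]
This completes (1) and (2).

For any Killing field, \eqref{eq_gc}, \eqref{eq_killing} and \eqref{eq_c} give
\begin{equation}\label{eq_omega}
\begin{split}
-\int(\omega_\ep-\omega_0)(K^\top)d\sigma_\ep=\int\big[&(\ch_0-\ch)\cdot(\xi\ch_0+\underline\xi\,\cb_0)+\ch_0(\omega_0,K^\top)\\
&-\ch(\omega_\ep,K^\top)+\ep^2y^2N(K^\top)\big]d\sigma_\ep+O(\ep^3),
\end{split}
\end{equation}
where the contractions use $\sigma_\ep$. Note that $\ch_0-\ch=\ep\tau Z+O(\ep^2)$, and that $\omega_\ep$ and $\omega_0$ are $O(\ep)$. For $K=\ba$ constant, \eqref{eq_omega} equals $\ep\int\tau\la\ba,n\ra Z\cdot\hs y\,dS+O(\ep^2)$. The first term in Lemma \ref{lem_Q} contributes $-\ep\int\tau\la\ba,n\ra\Lambda\gamma\,dS+O(\ep^2)$. The sum is $-\ep\int m\la\ba,n\ra dS+O(\ep^2)$, which proves (3).

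For $X=X_\infty$ and $T=\partial_t$ we have $T^4-T^3=\frac12h_0\tau$, $\ h_0T^3=y^2\Delta\tau$ and $h_0^2=4\cK_\infty$. Hence
\[ h_0T^4=2\tau\cK_\infty+y^2\Delta\tau=\Lambda,\qquad1-b=\frac{h_0^2\tau}{2\Lambda}.\]
By (1) and \eqref{eq_taylor}, $\rho=2\ep y^2\gamma+O(\ep^2)$ and $(1-b)s=\ep y\gamma+O(\ep^2)$. Moreover,
\[ \omega_0-\omega_\ep=\ep y^2\dv(\tau Z)+O(\ep^2)=\ep(y\dv Z-Z\cdot\nabla y)+O(\ep^2).\]
Thus \eqref{eq_j} becomes
\[ j=\ep\big(y\,d\gamma-\gamma\,dy-y\dv Z+Z\cdot\nabla y\big)+O(\ep^2).\]
The divergence of the bracket is $y\Delta\gamma-\gamma\Delta y-y\dv\dv Z+Z\cdot\hs y$. Substituting $Z\cdot\hs y=\Lambda\gamma-my$, and using the conformal invariance of $\dv_\sigma j\,d\sigma$, we get (4).
\end{proof}

Since $B\cdot\nabla^2f=\frac12\Lambda\Delta f-\hs y\cdot\hs f$, the part of the expression in (4) that is linear in $f$ is
\[ \mathcal Lf=-y(\Delta+2)\big(\Lambda^{-1}\dv(B\nabla f)\big).\]
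Let $\mathcal F$ be the space of $C^{4,1/2}$ functions orthogonal to $1,x^1,x^2,x^3$.

\begin{lemma}\label{lem_iso}
For a convex foliation, $\mathcal L$ is an isomorphism from $\mathcal F$ onto the space of $\varphi\in C^{0,1/2}$ with $\int\varphi\,dS=\int\varphi\,\tau x^idS=0$ for $i=1,2,3$.
\end{lemma}
\begin{proof}
For a linear function $l$ we have $\dv(B\nabla l)=-\Lambda l$. If $\mathcal Lf=0$, then $\dv(B\nabla f)=\Lambda l$ for some such $l$. So $\dv(B\nabla(f+l))=0$, and $f+l$ is constant. Thus the kernel of $\mathcal L$ is spanned by $1$ and the $x^i$.

The equation $-y(\Delta+2)w=\varphi$ is solvable exactly when $\int\varphi\,\tau x^idS=0$. In that case $\int\Lambda w\,dS=\int y(\Delta+2)w\,dS=-\int\varphi\,dS$. Hence $\dv(B\nabla f)=\Lambda w$ is solvable exactly when $\int\varphi\,dS=0$. Schauder estimates finish the proof.
\end{proof}

\begin{theorem}\label{thm_exist}
Suppose $\Sigma_R$ has asymptotic data $(y,m,S,N)$ with future timelike energy-momentum, and that the foliation is convex. There is a neighborhood $\mathcal U$ of $(X_\infty,\partial_t)$, with the $C^{4,1/2}$ topology on embeddings, such that for large $R$ the surface $\Sigma_R$ has an optimal pair $(X_R,T_R)$ with $(X_R/R,T_R)\in\mathcal U$. Any two such pairs differ by a Poincar\'e transformation. The pair can be normalized so that
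\begin{equation}\label{eq_norm}
X_R/R=X_\infty+O(R^{-1}),\qquad T_R=\partial_t+O(R^{-1}),\qquad\int_{S^2}\la X_R,n\ra n\,dS=0.
\end{equation}
Then $Q(T_R)=\fm+O(R^{-1})$ and $-\la X_R,n\ra=f+O(R^{-1})$, where $f$ is the unique solution of \eqref{eq_f} in $\mathcal F$.
\end{theorem}
\begin{proof}
\emph{Step 1: isometric embeddings.} Write a map near $X_\infty$ uniquely as
\[ X=X_\infty+F\partial_t+aX_\infty+dX_\infty(V),\]
where the functions $F=-\la X,n\ra$ and $a$ and the vector field $V$ are $C^{4,1/2}$. An infinitesimal translation has $F\in\operatorname{span}(1,x^i)$. An infinitesimal Lorentz transformation has $F=0$ and $V=Y$. So the conditions that $F\in\mathcal F$ and that $V$ is $L^2$-orthogonal to the conformal Killing fields define a local slice for the Poincar\'e group. We restrict to this slice.

Let $\mathcal Cq=\dv\dv q-\Delta\tr q$. Let $\mathcal Q$ be the Banach space of symmetric tensors $q\in C^{3,1/2}$ with $\mathcal Cq\in C^{2,1/2}$. Bochner's formula gives
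\[ \mathcal C(du\otimes du)=(\Delta u)^2-|\nabla^2u|^2-|\nabla u|^2.\]
This is the cancellation used by Nirenberg \cite{Nir}. It shows that $X\mapsto\la dX,dX\ra$ is a bounded quadratic map from $C^{4,1/2}$ to $\mathcal Q$. Its derivative in $(a,V)$ at $X_\infty$ is $2a\sigma_\infty+L_V\sigma_\infty$.

This derivative is an isomorphism onto $\mathcal Q$. Indeed, the conformal Killing operator of $S^2$ is elliptic and surjective. So the traceless part of $q\in\mathcal Q$ determines $V\in C^{4,1/2}$, and the trace then determines $a\in C^{3,1/2}$. Since $L_V\sigma_\infty\in\mathcal Q$, we get $\Delta(a\tau^2)=-\mathcal C(a\sigma_\infty)\in C^{2,1/2}$, and hence $a\in C^{4,1/2}$. By the implicit function theorem, the isometric embeddings in the slice near $X_\infty$ are given by a smooth map $X(F,\sigma)$.

\emph{Step 2: the equation modulo its cokernel.} For data $d\in C^6$ near $d_\infty$ and $X=X(F,\sigma)$, define $\mathcal E(F,T,d)$ by $\mathcal E\,dS=\dv_\sigma j\,d\sigma$. This is a smooth map into the $C^{0,1/2}$ functions of mean zero, and $\mathcal E(0,T,d_\infty)=0$ for all $T$. Lemma \ref{lem_first}(4), applied to the constant family $d_\infty$, shows that $\partial_F\mathcal E(0,\partial_t,d_\infty)=\mathcal L$.

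Choose smooth $\varphi_1,\varphi_2,\varphi_3$ of mean zero with $\int\varphi_i\tau x^kdS=\delta_{ik}$. By Lemma \ref{lem_iso}, the equation
\[ \mathcal E(F,T,d)=\sum_i\vartheta_i\varphi_i\]
has a unique small solution $(F,\vartheta)\in\mathcal F\times\R^3$ for $(T,d)$ near $(\partial_t,d_\infty)$. The solution is smooth in $(T,d)$ and vanishes for $d=d_\infty$. In particular $X=X_\infty+O(\ep)$ for $d=d_\ep$.

\emph{Step 3: the observer.} By \eqref{eq_Pi},
\[ 8\pi\Pi=\Big(\int\rho\,d\sigma\Big)T-\sum_i\vartheta_i\int\varphi_iX\,dS.\]
The spatial parts of the vectors $\int\varphi_iX\,dS$ are close to the standard basis of $\R^3$. Together with $T$, these vectors form a basis of $\R^{3,1}$. Hence $\vartheta=0$ if and only if $\Pi$ is parallel to $T$.

Now $\Pi(T,d)$ is smooth and $\Pi(T,d_\infty)=0$. So $\ep^{-1}\Pi(\cdot,d_\ep)$ is bounded in $C^2$ on a fixed small ball around $\partial_t$. By Lemma \ref{lem_first}(3) it equals $\fm\,\partial_t+O(\ep)$, and by interpolation it converges in $C^1$. Since $\fm>0$, the map $T\mapsto\Pi/|\Pi|$ is a contraction of that ball for small $\ep$. Its unique fixed point is $\partial_t+O(\ep)$. This proves existence, uniqueness, \eqref{eq_norm} and the statement about $Q(T_R)$.

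Finally, by Lemma \ref{lem_first}(4), $F/\ep\in\mathcal F$ solves \eqref{eq_f} up to an error $O(\ep)$. Since $\mathcal L$ is injective on $\mathcal F$ with closed range, \eqref{eq_f} has a unique solution $f\in\mathcal F$, and $F/\ep=f+O(\ep)$.
\end{proof}

\section{Evaluation of the angular momentum and center of mass}
For a traceless symmetric tensor $U$, put $\mathfrak q(U)=U(\dv U,Y)+\frac\lambda2|U|^2$. The next identity is of a type familiar from \cite{KWY}.

\begin{lemma}\label{lem_q}
For every function $f$, $\int\mathfrak q(\hs f)\,dS=0$.
\end{lemma}
\begin{proof}
Let $U=\hs f$ and $\psi=(\Delta+2)f$, so that $\dv U=\frac12d\psi$. Since $U\cdot\nabla Y=0$,
\[ \int U(\dv U,Y)\,dS=-\frac14\int\psi\,Y\psi\,dS=-\frac14\int\lambda\psi^2dS.\]
Since $\nabla^2\lambda=-\lambda\ts$,
\[ \int\lambda|U|^2dS=\int\dv U\cdot(f\nabla\lambda-\lambda\nabla f)\,dS=\frac12\int\lambda\psi^2dS.\qedhere\]
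\end{proof}

\begin{theorem}\label{thm_limit}
Under the hypotheses of Theorem \ref{thm_exist} and the normalization \eqref{eq_norm}, every Lorentz Killing field satisfies $Q(K)=J_y(Y)+O(R^{-1})$, where
\begin{equation}\label{eq_main}
8\pi J_y(Y)=\int_{S^2}\Big[N(Y)-\mathfrak q(S)-mD_Yf+\frac{D_Yy}y\Big(\frac{|Z|^2}2-\gamma^2\Big)\Big]dS.
\end{equation}
\end{theorem}
\begin{proof}
We compute the three terms of Lemma \ref{lem_Q} for the rescaled data, using Lemma \ref{lem_first}. Each is $O(\ep^2)$, and we record the coefficient of $\ep^2$. The remainders are $O(\ep^3)$. Write $U=\hs f$, and let $\xi$ stand for its limit $D_Yy/y=\lambda+Yy/y$.

The first term gives
\begin{equation}\label{eq_t1}
-\int\tau\Lambda\gamma\,D_Yf\,dS.
\end{equation}
In the second term, $K^3$ and $K^4$ both equal $2\xi/h_0+O(\ep)$. The integrand is therefore $-\xi(1-b)^2s^2+O(\ep^3)$, which gives
\begin{equation}\label{eq_t2}
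-\int\xi\gamma^2dS.
\end{equation}
For the third term we use \eqref{eq_omega}, with $\underline\xi=-\frac12\ep\tau D_Yf+O(\ep^2)$. Its first summand gives
\begin{equation}\label{eq_t3}
\int\big[\xi\,Z\cdot U+\tau(Z\cdot\hs y)D_Yf\big]dS.
\end{equation}
Since $\omega_\ep=\ep(y\dv S-S\cdot\nabla y)+O(\ep^2)$, the coefficient of $\ep^2$ in $\ch(\omega_\ep,K^\top)d\sigma_\ep$ is
\[ \Big[S(\dv S,Y)-\frac{Yy}{2y}|S|^2\Big]dS=\Big[\mathfrak q(S)-\frac\xi2|S|^2\Big]dS.\]
The same holds for $\ch_0(\omega_0,K^\top)$, with $U$ in place of $S$. So the remaining summands of \eqref{eq_omega} give
\begin{equation}\label{eq_t4}
\int\Big[\mathfrak q(U)-\mathfrak q(S)+\frac\xi2\big(|S|^2-|U|^2\big)+N(Y)\Big]dS.
\end{equation}
Add \eqref{eq_t1}--\eqref{eq_t4}, and use Lemma \ref{lem_q} together with
\[ \tau(Z\cdot\hs y-\Lambda\gamma)=-m,\qquad Z\cdot U+\tfrac12\big(|S|^2-|U|^2\big)=\tfrac12|Z|^2.\]
The sum is \eqref{eq_main}.
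\end{proof}

In \cite{CWY4}, the Killing fields are first transformed by a Lorentz transformation taking $\partial_t$ to $T_R$. It can be taken to be $\mathrm{Id}+O(R^{-1})$, so it does not affect the limits.

Define $c\in\mathcal F$ by $\dv\dv S=\frac12\Delta(\Delta+2)c$. Below, $\Delta^{-1}$ and $(\Delta+2)^{-1}$ act on the part of a function that is orthogonal to $1$ and the $x^i$.

\begin{corollary}\label{cor_round}
For a round foliation $y=y_0(1+\beta)$ with $\beta=v\cdot x$ and $|v|<1$, formula \eqref{eq_main} holds with
\[ \gamma=\tfrac12(1+\beta)m,\qquad f=c+(\Delta+2)^{-1}m+\Delta^{-1}(\beta m).\]
If $Y$ is a rotation with $Y\beta=0$, then
\begin{equation}\label{eq_axis}
8\pi J_y(Y)=\int\big[N(Y)-S(\dv S,Y)+c\,Ym\big]dS+\int\beta\,m\,\Delta^{-1}(Ym)\,dS.
\end{equation}
\end{corollary}
\begin{proof}
Here $\hs y=0$ and $\Lambda=2y_0$. So \eqref{eq_f} becomes $\Delta(\Delta+2)(f-c)=\Delta m+(\Delta+2)(\beta m)$. A rotation is skew-adjoint and commutes with $\Delta$. Hence $\int m\,Y(\Delta+2)^{-1}m\,dS=0$, and \eqref{eq_axis} follows.
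\end{proof}

\begin{remark}\rm
For $v=0$, \eqref{eq_axis} is the angular momentum formula of \cite{KWY}. For asymptotically hyperbolic coordinate spheres with $P=0$, it gives $\frac1{8\pi}\int p_{ra}^{(-3)}Y^adS$. The formula in the September 2014 version of \cite[Theorem D]{CWY4} contains $g_{ra}^{(-3)}$ as well. That term does not occur, because $k(\nu,\partial_a)=p(\nu,\partial_a)$.
\end{remark}

\begin{remark}\label{rem_origin}\rm
For an optimal pair, \eqref{eq_Pi} gives $\Pi=Q(T)T$. So translating $X_R$ by $\ba$ changes $Q(K)$ by exactly $-Q(T_R)\la\Omega\ba,T_R\ra$. This vanishes when $\Omega T_R=0$, so the angular momentum does not depend on the origin.

A round $X_\infty$ is centered at a timelike vector $e$. The normalization of \cite{CWY4,KWY} corresponds to $\ba=-Re+O(1)$. The resulting change in the center of mass grows like $R$ unless $e$ is parallel to $\partial_t$, that is, unless the linear momentum vanishes. In that case the change is bounded but need not tend to zero. Thus our center of mass and theirs differ by a change of origin.
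\end{remark}

\section{Dependence on the foliation}
In this section $Y$ is a rotation, and $Y_1,Y_2,Y_3$ are the standard ones, with $Y_3=x^1\partial_2-x^2\partial_1$. By Remark \ref{rem_origin}, nothing below depends on the choice of origin.

\begin{theorem}\label{thm_boost}
On $\R^3$, with $z=rx$ and $\zeta=\sqrt{1+r^2}$, let $g_0=\zeta^{-2}dr^2+r^2\ts$ and
\[ \phi=1+\frac1{16}\Big(\frac4{\zeta^3}+\frac{z_1^2-z_2^2}{\zeta^5}+\frac{z_1z_2z_3}{\zeta^6}\Big),\qquad g=k=\phi^4g_0.\]
This is a complete asymptotically hyperbolic initial data set with $(E,P)=(2,0)$, and it satisfies the dominant energy condition. The round foliation $y=1$ has zero angular momentum, while the round foliation $y=y_0(1+vx^3)$ has $J_y(Y_3)=v/630$.
\end{theorem}
\begin{proof}
Let $P_l$ be a harmonic homogeneous polynomial of degree $l$. The function $P_l(z)t^{-3-l}$ on $\R^{3,1}$ is homogeneous of degree $-3$. Applying the wave operator and restricting to the unit hyperboloid gives
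\[ (3-\Delta_{g_0})(P_l\zeta^{-3-l})=(3+l)(4+l)P_l\zeta^{-5-l}.\]
Since $|z_1^2-z_2^2|\le\zeta^2$ and $|z_1z_2z_3|\le\zeta^3/5$, we have $\phi>1$ and $(3-\Delta_{g_0})(\phi-1)>0$. Therefore
\[ \phi^5(\mathrm{Scal}_g+6)=-8\Delta_{g_0}\phi+6(\phi^5-\phi)\ge8(3-\Delta_{g_0})(\phi-1)>0.\]
For $k=g$ this is the dominant energy condition.

Put $m_2=(x^1)^2-(x^2)^2$, $\ m_3=x^1x^2x^3$ and $m=4+m_2+m_3$. Then $g_{rr}^{(-5)}=m/4$ and $g^{(-1)}=m\ts/4$. So $m$ is the mass aspect, and $(E,P)=(2,0)$. Since $p=0$, the first integral in \eqref{eq_axis} vanishes for every rotation. We have
\[ \Delta^{-1}Y_3m=\tfrac23x^1x^2-\tfrac1{12}x^3m_2,\qquad\int m_3^2\,dS=\frac{4\pi}{105},\qquad\int(x^3m_2)^2dS=\frac{16\pi}{105}.\]
Hence $8\pi J_y(Y_3)=v\big(\frac23\cdot\frac{4\pi}{105}-\frac1{12}\cdot\frac{16\pi}{105}\big)=\frac{4\pi v}{315}$.
\end{proof}

To treat general data we use the bilinear expression
\[ \cM(a,b)=\tfrac12(\Delta+2)a\,(\Delta+2)b-\hs a\cdot\hs b.\]
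It is the contraction of $\nabla^2b+b\ts$ with the divergence free tensor $(\Delta a+a)\ts-\nabla^2a$. So $\int a\,\cM(b,b')\,dS$ is symmetric in the three functions. Also $\cM(a,a)=2\det(\nabla^2a+a\ts)$.

\begin{theorem}\label{thm_nogo}
Consider either an asymptotically hyperbolic end with $|\mathfrak J|=o(r^{-3})$, or a Bondi--Sachs null hypersurface with $S=\hs c$. Assume that the energy-momentum is future timelike. In the rest frame let $y=1+\delta\eta$, which is convex for small $\delta$.
\begin{enumerate}
\item If $m$ is not constant, then $\frac d{d\delta}J_y(Y)\big|_{\delta=0}\ne0$ for some smooth $\eta$ and some rotation $Y$.
\item If $m$ is constant and $\eta=\operatorname{Re}(x^1+ix^2)^2+\operatorname{Im}(x^1+ix^2)^4$, then
\[ J_y(Y_3)=J_1(Y_3)+\frac{64}{45}\fm^2\delta^3+O(\delta^4).\]
\end{enumerate}
In particular, the total angular momentum always depends on the foliation. Case (2) includes the standard null cones of the Schwarzschild spacetime, where $J_1=0$.
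\end{theorem}
\begin{proof}
By Lemmas \ref{lem_ah} and \ref{lem_bondi}, the integral of $N(Y)-\mathfrak q(S)-mYc$ does not depend on $y$. Replacing $f$ by $f-c$, we may assume $S=0$. It remains to study
\[ I(y)=\int\Big[-mYf+\frac{Yy}y\Big(\frac{|\hs f|^2}2-\gamma^2\Big)\Big]dS.\]
By Lemma \ref{lem_iso}, $f$ depends smoothly on $\delta$.

(1) Since $P=0$, we can solve $(\Delta+2)\mu=m$ with $\mu$ orthogonal to the $x^i$. At $\delta=0$ we have $\gamma=m/2$ and $\hs f=\hs\mu$, so $\frac12|\hs f|^2-\gamma^2=-\frac12\cM(\mu,\mu)$. Let a dot denote the derivative at $\delta=0$. Differentiating \eqref{eq_f} gives $2\dot\gamma=m\eta-\cM(\mu,\eta)$, and shows that $\Delta\dot f-2\dot\gamma$ is a linear function.

Put $u=\Delta^{-1}\mu$ and $w=(\Delta+2)u$. Then $\Delta Yw=Ym$ and $Yw-Y\mu=2Yu$. Since $Yw$ is orthogonal to linear functions,
\begin{align*}
\dot I&=\int\big[Yw\,\big(m\eta-\cM(\mu,\eta)\big)-\tfrac12Y\eta\,\cM(\mu,\mu)\big]dS\\
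&=\int\eta\,\big[m\,Yw-\cM(\mu,Yw)+\cM(\mu,Y\mu)\big]dS=2\int\eta\,\hs\mu\cdot\hs(Yu)\,dS.
\end{align*}
Let $\Phi=\hs u$ and $\Phi'=\hs\mu=\sum_iL_{Y_i}^2\Phi$. Since $m$ is not constant, $\Phi\not\equiv0$. Suppose that $\dot I=0$ for all $\eta$ and $Y$. Then $\Phi'\cdot L_Y\Phi=0$ everywhere, for every rotation $Y$.

If $Y$ is the unit rotation about a point, then at that point $L_Y\Phi$ is orthogonal to $\Phi$ and has length $2|\Phi|$. At a maximum point of $|\Phi|$ we therefore have
\[ 0\ge\tfrac12\Delta|\Phi|^2=\Phi\cdot\Phi'+\sum_i|L_{Y_i}\Phi|^2\ge\Phi\cdot\Phi'+4|\Phi|^2.\]
So $\Phi$ and $\Phi'$ are both nonzero near such a point. Traceless symmetric tensors form a bundle of rank two. Using the rotation about each nearby point, we see that $\Phi'$ is a nonzero multiple of $\Phi$ there. Consequently $Y|\Phi|^2=2\Phi\cdot L_Y\Phi=0$ for all $Y$, and $|\Phi|$ is constant near each of its maximum points. The set of maximum points is thus open and closed, so $\Phi$ vanishes nowhere. Its eigendirections then form a line field on $S^2$, which is impossible.

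(2) Here $m=2\fm$, so $\int mYf\,dS=0$. Since $y$ is even, uniqueness shows that $f$ is even. Then \eqref{eq_f} gives $\gamma=\fm+\frac12\Delta f$, and hence
\[ B\cdot\nabla^2f=-\fm\,\Delta y,\qquad I(y)=-\int\frac{Yy}y\det(\nabla^2f+\fm\ts)\,dS.\]
Expanding the first equation gives $f=\fm(-\delta\eta+\delta^2f_2)+O(\delta^3)$, with $\Delta f_2=2\det\nabla^2\eta+\eta\Delta\eta$. Thus
\[ \fm^{-2}\det(\nabla^2f+\fm\ts)=1-\delta\Delta\eta+\delta^2\big(3\det\nabla^2\eta+\eta\Delta\eta\big)+O(\delta^3).\]
The integrals of $\eta^kY\eta$ and of $Y\eta\,\Delta\eta$ vanish, so
\[ I(y)=-\fm^2\delta^3\int Y\eta\,\big(3\det\nabla^2\eta+2\eta\Delta\eta\big)dS+O(\delta^4).\]
By the symmetry of $\cM$,
\[ \int Y\eta\,\cM(\eta,\eta)\,dS=\frac13\int Y\big(\eta\,\cM(\eta,\eta)\big)dS=0.\]
This means that $\int Y\eta\det\nabla^2\eta\,dS=-\int\eta\,Y\eta\,\Delta\eta\,dS$. Therefore
\[ I(y)=\fm^2\delta^3\int\eta\,Y\eta\,\Delta\eta\,dS+O(\delta^4).\]

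In polar coordinates, $Y_3=\partial_\varphi$ and $\eta=\eta_2+\eta_4$, where $\eta_2=\sin^2\theta\cos2\varphi$ and $\eta_4=\sin^4\theta\sin4\varphi$. These are eigenfunctions of $-\Delta$ with eigenvalues $6$ and $20$. Only the terms quadratic in $\eta_2$ and linear in $\eta_4$ survive the integration in $\varphi$. Integrating them by parts gives
\[ \int\eta\,Y_3\eta\,\Delta\eta\,dS=\frac{20-6}2\int\eta_2^2\,Y_3\eta_4\,dS=28\cdot\frac\pi2\int_{-1}^1(1-t^2)^4dt=\frac{512\pi}{45}.\]
Dividing by $8\pi$ proves (2).
\end{proof}

\end{document}
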